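\documentclass[11pt]{article}
\usepackage[text={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\calA}{\mathcal{A}}

\title{Recourse by Rebuilding:\\ A Short Proof for Online Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Kulkarni, Li and Xian used local search to obtain a deterministic
$(1+\sqrt2+\epsilon)$-competitive algorithm for online facility location with
$O\big(\frac{\log n}{\epsilon}\log\frac1\epsilon\big)$ amortized facility and
client recourse. We give a short, self-contained proof of their theorem without
local search. Each arriving client is placed by one greedy choice, and the
solution is rebuilt offline when its cost has grown by a factor of $1+\epsilon$.
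The analysis rests on a bound for the greedy choice that holds whichever
facilities are open. The proof also gives more: any offline approximation ratio
can be matched up to a factor of $1+O(\epsilon)$, and the bound on reconnections
holds for each individual client. In particular, a ratio below $1+\sqrt2$ is
achievable in polynomial time with $O(\log n)$ reconnections per client.
\end{abstract}

\section{Introduction}

An instance of the \emph{(uncapacitated) facility location problem} consists of
a set $F$ of facilities with opening costs $f_i\ge0$, a set $C$ of clients, and
a metric $d$ on $F\cup C$. A solution opens a set $S\subseteq F$ and connects
each client $j$ to a facility $\sigma(j)\in S$. It pays
$\sum_{i\in S}f_i+\sum_{j\in C}d(j,\sigma(j))$.

In the online problem, introduced by Meyerson \cite{Mey01}, $n$ clients arrive
one at a time, and a solution is needed after every arrival. If decisions are
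final, the best competitive ratio is $\Theta(\log n/\log\log n)$ \cite{Fot08}.
An algorithm with \emph{recourse} may revise its decisions. Its \emph{client
recourse} is the number of reconnections it makes, and its \emph{facility
recourse} is the number of openings and closings. Dividing by $n$ gives the
\emph{amortized} recourse. Guo, Kulkarni, Li and Xian showed that a little
recourse is enough for a small constant ratio.

\begin{theorem}[{\cite[Theorem 1]{GKLX20}}]\label{thm:gklx}
For every $\epsilon\in(0,1/2]$, online facility location has a deterministic
$(1+\sqrt2+\epsilon)$-competitive algorithm whose amortized facility and client
recourse is $O\big(\frac{\log n}{\epsilon}\log\frac1\epsilon\big)$, even when
the clients are chosen by an adaptive adversary.
\end{theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm:gklx}. We derive it from the following statement.

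\begin{theorem}\label{thm:main}
Let $\calA$ be a deterministic offline $\alpha$-approximation algorithm for
facility location, and let $\epsilon\in(0,1/2]$. There is a deterministic
$(1+\epsilon)^2\alpha$-competitive online algorithm that reconnects each client
$O\big(\frac{\log n}{\epsilon}\log\frac1\epsilon\big)$ times and has amortized
facility recourse of the same order. Each arrival takes polynomial time plus at
most one call to $\calA$.
\end{theorem}

To obtain Theorem~\ref{thm:gklx}, let $\calA$ be the textbook greedy
$2$-approximation, whose short analysis is included in
Appendix~\ref{app:offline}, and apply Theorem~\ref{thm:main} with
$\epsilon=1/11$. This gives a polynomial-time algorithm with ratio
$288/121<1+\sqrt2$ and recourse $O(\log n)$, which meets the bounds of
Theorem~\ref{thm:gklx} for all $\epsilon$ at once. The guarantees hold on every
input sequence, and hence against an adaptive adversary. The appendix is needed
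only for polynomial running time: with exhaustive search as $\calA$, the ratio
is $1+O(\epsilon)$. With the deterministic $1.52$-approximation of Mahdian, Ye
and Zhang \cite{MYZ06}, it is $1.52+O(\epsilon)$ in polynomial time.

Later work on recourse for this problem has mainly concerned clients that may
also depart. Bhattacharya, Lattanzi and Parotsidis \cite{BLP22} maintain an
$O(1)$-approximation with $O(\log|F|)$ amortized recourse, for polynomially
bounded distances and costs. Buchbinder, Levin and Yang \cite{BLY25} compare
the facility recourse with that of an offline algorithm. For $k$-clustering,
where one counts changes of centers, occasional offline recomputation was used
by Lattanzi and Vassilvitskii \cite{LV17}, and Chan, Jiang, Wu and Zhao
\cite{CJWZ25} gave a reduction that preserves the offline ratio up to a factor
of $1+\epsilon$.

\subsection{Our Techniques}

In \cite{GKLX20}, local optimality does two jobs. It gives the competitive
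ratio, and it ensures that arrivals raise the cost by only $O(\log n)$ times the
optimum in total. The algorithm must therefore restore local optimality after
every arrival, using only operations that save enough per reconnected client.
The analysis of local search \cite{AGK04} is redone for these operations, and a
summation lemma converts the savings into a recourse bound within each stage of
the algorithm.

We need no local optimality. The ratio comes from rebuilding the whole solution
offline. The bound on arrivals comes from the rule that places a new client:
choose the facility that minimizes twice its price minus the amount that earlier
clients \emph{could} save by moving to it. These clients are not actually moved.
The minimum is bounded by adding up two kinds of inequalities, and in the sum
the distances to the open facilities cancel. The bound therefore survives the
rebuilds, and it allows only $O(\log n/\epsilon)$ rebuilds while the cost
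doubles. After $O(\log\frac1\epsilon)$ doublings, a client is sent back for good
to an old solution whose cost has become negligible.

Several ingredients come from earlier work. The harmonic sum over the stars of
an optimum solution and the idea of freezing old clients are from
\cite[Section 3]{GKLX20}. The test that triggers a rebuild is the one that
triggers randomized local search in \cite[Section 5]{GKLX20}. Our arrival rule
is a variant, with the savings halved, of the primal-dual rule of Fotakis
\cite{Fot07}, and the inequalities we add up are of the kind used in dual
fitting \cite{JMMSV03,NW13}. What we contribute is the observation that this
rule can be analyzed with no invariant on the open facilities, so that it can be
interleaved with any offline algorithm.

\section{Preliminaries}\label{sec:prelim}

The facilities and their costs are known in advance. At time $t=1,\dots,n$, the
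client $j_t$ arrives and reveals its distances to $F$. The algorithm is not told
$n$. We take $n\ge2$ and assume nothing about the aspect ratio of $d$. Let
$\opt_t$ be the optimum cost for $j_1,\dots,j_t$; it is non-decreasing in $t$.

We write $x_+=\max\{x,0\}$, $H_T=1+\frac12+\dots+\frac1T$,
$f(S)=\sum_{i\in S}f_i$ and $d(j,S)=\min_{i\in S}d(j,i)$. For the current set
$C$ of clients, let
\[
\cost(S,\sigma)=f(S)+\sum_{j\in C}d(j,\sigma(j)),\qquad
\cost(S)=f(S)+\sum_{j\in C}d(j,S).
\]
Thus $\cost(S)$ is the cost of $S$ when all clients use their nearest open
facilities. We denote by $\calA(C)$ the set of facilities that $\calA$ opens for
$C$. A \emph{star} $(i,C')$ of a solution is an open facility $i$ with the set
$C'$ of clients connected to it.

We assume that $\opt_t>0$ for all $t$. This loses nothing, because a client at
distance $0$ from a facility of cost $0$ can be connected to it permanently and
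then ignored.

\paragraph{Organization}
Section~\ref{sec:online} proves Theorem~\ref{thm:main}.
Section~\ref{sec:open} lists open problems, and Appendix~\ref{app:offline}
gives the offline $2$-approximation.

\section{$(1+\epsilon)^2\alpha$-Competitive Online Algorithm with Recourse}
\label{sec:online}

\subsection{The Algorithm}

Algorithm~\ref{alg:main} maintains a solution $(S,\sigma)$, together with the
largest cost $L$ seen just after a rebuild. For an arriving client, $a(i)$ is the
price of serving it from $i$, and $g(i)$ is the amount that earlier clients could
save by moving to $i$. Clients are reconnected only during rebuilds. The solution
we output is $(S,\sigma)$ with old clients frozen, as described in
Section~\ref{sec:freeze}; freezing has no effect on the run of
Algorithm~\ref{alg:main}.

\begin{algorithm}[htb]
\caption{Greedy Arrivals with Rebuilding}\label{alg:main}
\begin{algorithmic}[1]
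\State $C\gets\emptyset$, $S\gets\emptyset$, $L\gets0$
\For{$t\gets1,2,\dots$}
  \State for $i\in F$, let $a(i)=f_i\cdot1_{i\notin S}+d(j_t,i)$ and
         $g(i)=\sum_{j\in C}\big(d(j,S)-d(j,i)\big)_+$
  \State choose $i_t\in F$ minimizing $2a(i)-g(i)$ \label{step:choose}
  \State $S\gets S\cup\{i_t\}$, $C\gets C\cup\{j_t\}$, $\sigma(j_t)\gets i_t$
         \label{step:connect}
  \If{$\cost(S,\sigma)>(1+\epsilon)L$} \Comment{rebuild} \label{step:test}
    \State replace $S$ by $\calA(C)$ if $\cost(\calA(C))<\cost(S)$
           \label{step:better}
    \State connect every client to its nearest facility in $S$
    \State $L\gets\max\{L,\cost(S)\}$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Let $S_t,\sigma_t,L_t$ be the values at the end of time $t$. Then
\begin{equation}\label{eq:inv}
\cost(S_t,\sigma_t)\le(1+\epsilon)L_t
\qquad\text{and}\qquad L_t\le\alpha\cdot\opt_t .
\end{equation}
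The first inequality follows from the test in Step~\ref{step:test}, since a
rebuild leaves a solution of cost at most $L$. The second holds because a
rebuild at time $s\le t$ leaves a solution of cost at most
$\alpha\cdot\opt_s\le\alpha\cdot\opt_t$. As $\opt_t>0$, we also have $L_t>0$.
Define the \emph{level} of time $t$ to be $\ell_t=\lfloor\log_2L_t\rfloor$.
Levels never decrease.

\subsection{Bounding the Number of Rebuilds in One Level}

Let $\Delta_t=a(i_t)$ be the increase of $\cost(S,\sigma)$ in
Step~\ref{step:connect} at time $t$.

\begin{lemma}\label{lem:key}
For every $T\le n$, we have $\sum_{t=1}^T\Delta_t\le4H_T\cdot\opt_T$.
\end{lemma}

\begin{proof}
Let $b_t=2a(i_t)-g(i_t)$ be the minimum found in Step~\ref{step:choose}. The
quantity $\cost(S)$ starts at $0$ and is never negative. Step~\ref{step:connect}
raises it by at most $a(i_t)-g(i_t)=b_t-\Delta_t$, and Step~\ref{step:better}
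does not raise it. Hence $\sum_{t\le T}\Delta_t\le\sum_{t\le T}b_t$, and it
suffices to bound the latter sum.

Fix a star $(i,C')$ of an optimum solution for $j_1,\dots,j_T$, and let
$c=f_i+\sum_{j\in C'}d(j,i)$ be its cost. Consider a client $j_t\in C'$. Let $K$
be the set of clients of $C'$ that arrived before it, let $k=|K|$, and let $S$ be
the open set when it arrives. Step~\ref{step:choose} could have chosen $i$, so
\begin{equation}\label{eq:open}
b_t\le2f_i+2d(j_t,i)-\sum_{j\in K}\big(d(j,S)-d(j,i)\big).
\end{equation}
If $K\ne\emptyset$, then $S\neq\emptyset$, and the step could also have chosen
the facility of $S$ nearest to $j_t$. So for each $j\in K$,
\begin{equation}\label{eq:near}
\tfrac12b_t\le d(j_t,S)\le d(j_t,i)+d(j,i)+d(j,S).
\end{equation}
Add \eqref{eq:open} and the $k$ inequalities \eqref{eq:near}. The terms $d(j,S)$
cancel, and we get $\frac{k+2}{2}\,b_t\le(k+2)\,d(j_t,i)+2c$, that is,
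\[
b_t\le2d(j_t,i)+\frac{4c}{k+2}.
\]
As $j_t$ ranges over $C'$, the number $k$ takes the values $0,\dots,|C'|-1$ once
each. The sum of $b_t$ over the star is therefore at most
$2c+4c\,(H_{T+1}-1)\le4H_T\cdot c$. Summing over all stars proves the lemma.
\end{proof}

\begin{lemma}\label{lem:count}
For every integer $q$, at most $1+8H_n/\epsilon$ rebuilds happen at times of
level $q$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_R$ be the times of these rebuilds. They are consecutive
rebuilds, because levels never decrease. Between the end of the rebuild at $t_r$
and the start of the one at $t_{r+1}$, the value $\cost(S,\sigma)$ rises from at
most $L_{t_r}$ to more than $(1+\epsilon)L_{t_r}$. The rise exceeds
$\epsilon2^q$, and all of it comes from Step~\ref{step:connect}. The last rebuild
shows that $\opt_{t_R}\le L_{t_R}<2^{q+1}$. By Lemma~\ref{lem:key},
\[
(R-1)\,\epsilon2^q\le\sum_{t\le t_R}\Delta_t\le4H_n\cdot2^{q+1}.\qedhere
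\]
\end{proof}

\subsection{Freezing Old Clients}\label{sec:freeze}

Let $h=\lceil\log_2(4/\epsilon)\rceil$. For a level $q$ that occurs, let $e(q)$
be the last time of that level. At time $t$, we connect a client $j$ that
arrived at a time of level $q$ to the facility
\[
\hat\sigma_t(j)=
\begin{cases}
\sigma_t(j)&\text{if }\ell_t<q+h,\\
\sigma_{e(q)}(j)&\text{if }\ell_t\ge q+h\quad\text{($j$ is \emph{frozen})}.
\end{cases}
\]
We open exactly the facilities that $\hat\sigma_t$ uses. This can be done
online, since level $q$ has ended by the time $\sigma_{e(q)}$ is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each facility and each connection of the output at time $t$ belongs to
$(S_t,\sigma_t)$, or to $(S_{e(q)},\sigma_{e(q)})$ for some level
$q\le\ell_t-h$. By \eqref{eq:inv}, the output costs at most
\[
(1+\epsilon)\Big(L_t+\sum_{q\le\ell_t-h}2^{q+1}\Big)
=(1+\epsilon)\big(L_t+2^{\ell_t-h+2}\big)
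\le(1+\epsilon)^2L_t\le(1+\epsilon)^2\alpha\cdot\opt_t .
\]

A client that arrived at level $q$ is reconnected only by the rebuilds of levels
$q,\dots,q+h-1$, and once more when it is frozen. By Lemma~\ref{lem:count}, it is
reconnected at most
\[
h\Big(1+\frac{8H_n}{\epsilon}\Big)+1
=O\Big(\frac{\log n}{\epsilon}\log\frac1\epsilon\Big)
\]
times. The output opens a facility only when a client joins it, and closes one
only when a client leaves it. So the facility recourse is at most $n$ plus twice
the client recourse. Finally, each arrival needs $O(n|F|)$ arithmetic operations
and at most one call to $\calA$.
\end{proof}

\section{Open Problems and Discussions}\label{sec:open}

We have treated only the recourse theorem of \cite{GKLX20}; the update-time
results of that paper are separate, and we do not reprove them. Two questions
are suggested by the proof. The factor $\log n$ enters only through the harmonic
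sum in Lemma~\ref{lem:key}. Can the same ratio be kept with amortized recourse
that depends on $\epsilon$ alone? Also, both \eqref{eq:inv} and the freezing
rule rely on the optimum never decreasing. Is there an equally simple reduction
to the offline problem when clients may depart?

\appendix
\section{Analysis of the Offline Greedy Algorithm for Facility Location}
\label{app:offline}

The algorithm and the argument below are those of Jain, Mahdian, Markakis,
Saberi and Vazirani \cite{JMMSV03}; see also \cite[Section 9.4]{WS11}. We include
them so that our proof of Theorem~\ref{thm:gklx} depends on no outside result.

\begin{theorem}
Facility location has a deterministic polynomial-time $2$-approximation
algorithm.
\end{theorem}

\begin{proof}
Start with $S=\emptyset$, where $d(j,\emptyset)=\infty$, and raise a clock
$\theta$ from $0$. Client $j$ \emph{waits} while $d(j,S)>\theta$; let $p_j$ be
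the clock value at which it stops waiting. Put $w_j=\min\{\theta,d(j,S)\}$, and
define the \emph{offer} to facility $i$ as $O_i=\sum_j(w_j-d(j,i))_+$. Whenever
some $i\notin S$ has $O_i=f_i$, add one such $i$ to $S$ and recompute the offers.
Stop when no client waits.

Offers grow continuously with $\theta$, an opening can only lower them, and an
open facility has offer $0$. So $O_i\le f_i$ always holds. In particular, $j$
cannot wait beyond $\theta=\min_i(f_i+d(j,i))$, and the process ends. There are
at most $|F|$ openings. Between them each offer is piecewise linear in $\theta$
with $O(|C|)$ pieces, so the process can be run in polynomial time.

The quantity $f(S)+\sum_jw_j$ starts at $0$ and ends at $\cost(S)$. An opening
leaves it unchanged, and otherwise it grows at a rate equal to the number of
waiting clients. Hence $\cost(S)=\sum_jp_j$.

Fix a star of an optimum solution, with facility $i$ and clients $1,\dots,s$
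numbered so that $p_1\le\dots\le p_s$. Write $d_j=d(j,i)$. Fix $k\le s$ and a
moment with $\theta<p_k$. Each client $j\ge k$ is waiting, so $w_j=\theta$. Each
client $j<k$ has $w_j\ge\theta-d_j-d_k$, by $d(k,S)>\theta$ and the triangle
inequality. Substituting in $\sum_{j=1}^s(w_j-d_j)\le O_i\le f_i$ and letting
$\theta$ tend to $p_k$ gives
\[
s\,p_k\le f_i+\sum_{j=1}^sd_j+\sum_{j<k}(d_j+d_k),
\]
which is also true when $p_k=0$. Sum over $k$ and divide by $s$. Each $d_j$ lies
in $s-1$ pairs, so $\sum_kp_k\le f_i+2\sum_jd_j$. Summing over all stars shows
that $\cost(S)$ is at most twice the optimum.
\end{proof}

\end{document}
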